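\documentclass[reprint,amsmath,amssymb,aps,prd]{revtex4-2}
\begin{document}

\title{Exact $S$-matrix for fermion scattering on topological solitons in the $\mathbb{CP}^{N-1}$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The scattering of Dirac fermions on axially symmetric solitons of the $(2+1)$-dimensional $\mathbb{CP}^{N-1}$ model is solved in quadratures for every $N$ and every winding number. The partial $S$-matrix is shown to factorize over the complex zeros of the polynomial that defines the soliton. Each factor is a ratio of two integrals of one local power-series solution. For the elementary soliton, the tangent of the phase shift is a single principal-value integral of a confluent Heun function. The phase shifts are proved to increase with the angular momentum, and to be monotone in the momentum in every channel without a threshold bound state. The cross-section for nonzero angles is found to be finite, in contrast to the Born approximation. The threshold laws for the elementary soliton and the transparent momenta of the Veronese solitons are obtained explicitly.
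\end{abstract}

\maketitle

\section{Introduction}

Planar topological solitons occur throughout high-energy and condensed matter physics \cite{Manton}. Among the few that are known explicitly are the lumps of the $O(3)$ sigma model \cite{BP} and their generalizations in the $\mathbb{CP}^{N-1}$ models \cite{dadda,witten}. A $\mathbb{CP}^{N-1}$ soliton carries a composite gauge field whose flux is fixed by the winding number $n$. In the minimal model \cite{abdalla}, Dirac fermions couple to this field and see the soliton as a smooth magnetic vortex.

This scattering problem was studied by Loginov \cite{Loginov}. For $n=\pm1$, he expressed the wave functions through confluent Heun functions (see also Ref.~\cite{birkandan}) and showed that bound states are absent. The phase shifts were found only numerically and in the Born and quasiclassical approximations. For the solitons with $|n|\ge2$ considered there, the radial equation is no longer of Heun type, and no exact solution was given. A later study of a modified model \cite{Loginov2} uses the same methods for the phase shifts. The related problem of magnon scattering on the unit lump was solved exactly in the translational channel and asymptotically in the others \cite{Ivanov}.

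Connection problems for Heun equations have also been studied in their own right. The conformal-block formulae of Ref.~\cite{Bonelli} are expansions in a parameter and are written for generic exponents, whereas all exponent differences in our problem are integers. Ref.~\cite{Lisovyy} treats the connection between regular singular points. Ref.~\cite{Batic} encloses the connection coefficient at infinity by finite approximations with error bounds.

In the present paper, we obtain an exact formula, Eq.~(\ref{main}), for the partial $S$-matrix of axially symmetric solitons with any $N$ and $n$. It needs no expansion in the momentum and no matching at large distances. For the elementary soliton of size $\lambda$, it reduces to
\begin{equation}
\tan\delta_m=\frac1\pi\,\mathrm{P}\!\!\int_0^\infty\frac{x^{m-1/2}\,dx}{(x-1)\,U(x)^2},\label{one}
\end{equation}
where $\mathrm P$ denotes the principal value and
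\[
U(x)=H_C\left[0,k^2\lambda^2/4,1,1/2-m,0,1-x\right]
\]
is a confluent Heun function in the notation of Ref.~\cite{Loginov}. We also prove the monotonicity properties that were observed numerically there, and correct some of the asymptotic laws.

Two ideas in the derivation are borrowed. Rotating the radial variable in the complex plane is standard in the theory of Stokes multipliers \cite{Dorey}. Ratios of Wronskians of distinguished local solutions are familiar as Fock--Goncharov coordinates \cite{GMN}. Our observation is that here each such ratio is a ratio of two quadratures, and that their product is the physical $S$-matrix.

The solitons are described in Sec.~\ref{II}, and the exact $S$-matrix is derived in Sec.~\ref{III}. Section~\ref{IV} establishes general properties of the phase shifts. In Sec.~\ref{V}, the results are made explicit for two families of solitons. Section~\ref{VI} contains a summary. We set $\hbar=c=1$.

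\section{Lagrangian and axially symmetric solitons of the model}\label{II}

The minimal model is defined by
\begin{equation}
\mathcal L=g_0^{-1}(D_\mu n_b)^*D^\mu n_b+\bar\psi_b(i\gamma^\mu D_\mu-M)\psi_b ,
\end{equation}
where $b=1,\dots,N$, $n_b^*n_b=1$, and $D_\mu=\partial_\mu+iA_\mu$. As in Ref.~\cite{Loginov}, we neglect the backreaction of the fermions, so that $A_\mu=in_b^*\partial_\mu n_b$.

Every holomorphic polynomial vector $\mathbf w$ without zeros gives a soliton $\mathbf n=\mathbf w/|\mathbf w|$ \cite{dadda}. We consider the axially symmetric solitons
\begin{equation}
\mathbf w=\sum_{l=0}^n\sqrt{c_l}\,\rho^le^{il\theta}\mathbf e_l,\qquad c_l\ge0,\quad c_0c_n>0,\label{sol}
\end{equation}
where the vectors $\mathbf e_l$ with $c_l\neq0$ are orthonormal and $n\ge1$ is the winding number. The fermions feel the soliton only through the polynomial
\begin{equation}
P(t)=|\mathbf w|^2=\sum_lc_lt^l,\qquad t=\rho^2 .
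\end{equation}
Indeed, $D_\rho=\partial_\rho$ and $D_\theta=\partial_\theta-ia$, where $a(\rho)=tP'(t)/P(t)$.

Let $\langle\cdot\rangle$ be the average over $l$ with the weights $c_lt^l/P(t)$. Differentiation in $\rho$ gives
\begin{gather}
a=\langle l\rangle,\qquad \rho a'=2\langle(l-a)^2\rangle,\nonumber\\
\rho(\rho a')'=4\langle(l-a)^3\rangle .\label{mom}
\end{gather}
Hence $a$ increases strictly from $0$ to $n$. Also, $\rho a'$ is $O(\rho^2)$ at the origin and $O(\rho^{-2})$ at infinity.

An important special case is
\begin{equation}
P(t)=(\lambda^{2d}+t^d)^q,\qquad n=dq,\quad N\ge q+1.\label{fam}
\end{equation}
For $q=1$, these are the $\mathbb Z_n$ symmetric solitons of Ref.~\cite{Loginov}. For $d=1$, they are the Veronese solitons \cite{Bolton}. The two families share the elementary soliton $n=1$.

\section{Fermions in the background field of a soliton}\label{III}

\subsection{Radial equations and phase shifts}

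A state of energy $\varepsilon$ and half-integer angular momentum $m$ has the spinor components $f(\rho)e^{i(m-1/2)\theta}$ and $g(\rho)e^{i(m+1/2)\theta}$. With the integer $j=m+1/2$, the Dirac equation reads \cite{Loginov}
\begin{align}
f'&=\rho^{-1}(j-1-a)f+(M+\varepsilon)g,\nonumber\\
g'&=(M-\varepsilon)f-\rho^{-1}(j-a)g .\label{dirac}
\end{align}
The replacement $(f,g,m,a,\varepsilon)\to(g,f,-m,-a,-\varepsilon)$ preserves this system. It gives $\delta_{m,-n}=\delta_{-m,n}$, so it suffices to treat $n>0$.

Let $k^2=\varepsilon^2-M^2$ with $k>0$, and put $u=\rho^{1/2}f$ and $v=\rho^{1/2}(M+\varepsilon)g/k$. Then
\begin{align}
-u''+\frac{(j-1-a)^2-\rho a'-1/4}{\rho^2}\,u&=k^2u,\label{u}\\
-v''+\frac{\nu^2-1/4}{\rho^2}\,v&=k^2v,\label{v}
\end{align}
where
\begin{equation}
\nu^2(\rho)=(j-a)^2+\rho a'>0 .
\end{equation}

For the regular solution, the angle defined by $\tan\vartheta=u/v$ obeys $\vartheta'=k+\rho^{-1}(m-a)\sin2\vartheta$. We define $\delta_m(k)$ as the limit of $\vartheta-\vartheta_{\rm free}$ as $\rho\to\infty$, where $\vartheta_{\rm free}$ corresponds to $a=0$ and has the same initial value. The angle crosses multiples of $\pi/2$ only upwards. Therefore $\delta_m$ is the usual phase shift, normalized by counting nodes, of both Eq.~(\ref{u}) and Eq.~(\ref{v}). In particular,
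\begin{equation}
v\sim\text{const}\cdot\cos(k\rho+\beta),\quad \beta=\delta_m-\frac{\pi j}2-\frac\pi4,\label{asy}
\end{equation}
and $S_m=e^{2i\delta_m}$ is the partial $S$-matrix element of Ref.~\cite{Loginov}.

\subsection{Fermionic bound states}

Since $\nu^2>0$, Eq.~(\ref{v}) has no regular normalizable solution with $k^2\le0$. A bound state must therefore have $g=0$. Equation~(\ref{dirac}) then gives $\varepsilon=M$ and $f=\rho^{j-1}P^{-1/2}$. This function is regular and normalizable exactly when $1\le j\le n-1$. We thus recover the $n-1$ threshold states of Aharonov and Casher \cite{AC}, and the gap is empty for all $n$.

\subsection{Factorization of the $S$-matrix}

The substitution $g=\rho^{-j}P^{1/2}G(t)$ turns Eq.~(\ref{dirac}) into
\begin{equation}
(pG')'+\frac{k^2}{4t}\,pG=0,\qquad p(t)=t^{1-j}P(t).\label{G}
\end{equation}
Let $t_1,\dots,t_d$ be the distinct zeros of $P$, and $q_1,\dots,q_d$ their multiplicities. Since $P>0$ for $t\ge0$, we may take $0<\arg t_s<2\pi$. We single out one solution at each singular point of Eq.~(\ref{G}).

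At $t=0$, the exponents are $0$ and $j$. The physical solution $G_0=t^{\max(j,0)}[1+O(t)]$ is holomorphic there and has real Taylor coefficients.

At $t=t_s$, the exponents are $0$ and $1-q_s$. There is a unique holomorphic solution with $U_s(t_s)=1$. It is given by its Taylor series, or by the iteration of
\begin{equation}
U_s(t)=1-\frac{k^2}4\int_{t_s}^t\frac{dt'}{p(t')}\int_{t_s}^{t'}p(t'')U_s(t'')\frac{dt''}{t''}.\label{volt}
\end{equation}
This Volterra iteration converges for every $k$ along any path that avoids the other singular points.

At infinity, the standard theory of irregular singular points \cite{Olver} gives a unique solution with
\begin{equation}
D\sim t^\sigma e^{ik\sqrt t},\qquad\sigma=\frac{j-n}2-\frac14,
\end{equation}
throughout $0\le\arg t\le2\pi$. It decays exponentially inside this sector, where every independent solution grows.

We now sweep the $t$-plane with the curves
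\begin{equation}
\Gamma_\varphi:\quad t=re^{i\varphi+i\eta\chi(r)},\qquad0<r<\infty .
\end{equation}
Here $\chi\ge0$ is smooth, has compact support in $(0,\infty)$, and equals $r$ on an interval containing all the $|t_s|$. The zero $t_s$ lies on the curve with $\varphi_s=\arg t_s-\eta|t_s|$. For small $\eta>0$, these numbers are distinct, and we order them as $0<\varphi_1<\dots<\varphi_d<2\pi$. If the zeros have distinct arguments, we take $\eta=0$, and the curves are rays.

Let $\Gamma_s^+$ and $\Gamma_s^-$ be the curve $\Gamma_{\varphi_s}$, indented around $t_s$ towards larger and smaller $\varphi$, respectively. Define
\begin{equation}
I_s^\pm(k)=\int_{\Gamma_s^\pm}\frac{t^{j-1}\,dt}{P(t)\,U_s(t)^2}.\label{I}
\end{equation}
Zeros of $U_s$ on the curve may be passed on either side. They have no residues, because the integrand is the derivative of a ratio of two solutions.

Our main result is the following. \emph{For every soliton (\ref{sol}) and every $m$,}
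\begin{equation}
\boxed{\;S_m(k)=(-1)^n\prod_{s=1}^d\frac{I_s^+(k)}{I_s^-(k)}\;}\label{main}
\end{equation}
\emph{for all $k>0$ outside a discrete set, on which $S_m$ is fixed by continuity. For the solitons (\ref{fam}), this set is empty.}

To prove this, continue $G_0$ from the origin and $D$ from infinity along $\Gamma_\varphi$, and form the Wronskian
\begin{equation}
\Delta(\varphi)=p\,(DG_0'-D'G_0).
\end{equation}
It does not depend on $t$, and it changes only when $\Gamma_\varphi$ crosses a zero of $P$. Denote its successive values on $0\le\varphi\le2\pi$ by $\Delta_0,\dots,\Delta_d$.

The curves $\Gamma_0$ and $\Gamma_{2\pi}$ can be deformed to the positive axis. There, Eq.~(\ref{asy}) gives $G_0\sim C\rho^{2\sigma}\cos(k\rho+\beta)$ with real $C\ne0$, so that
\begin{equation}
\Delta_0=-\tfrac i2kc_nCe^{-i\beta}\neq0 .
\end{equation}
At $\arg t=2\pi$, the solution $G_0$ is unchanged. The solution $D$ is $e^{2\pi i\sigma}$ times the complex conjugate of its value at $\arg t=0$. Hence $\Delta_d=e^{2\pi i\sigma}\Delta_0^*$, and
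\begin{equation}
\Delta_d/\Delta_0=-e^{2\pi i\sigma+2i\beta}=(-1)^nS_m .\label{ends}
\end{equation}

Next, we compute the jump at $t_s$. On the parts of $\Gamma_{\varphi_s}$ before and after $t_s$, respectively, define the constants
\begin{align}
A_s&=p\,(U_sG_0'-U_s'G_0),\nonumber\\
B_s&=p\,(DU_s'-D'U_s).
\end{align}
Suppose that $A_sB_s\ne0$. Then $U_s$ is independent of $G_0$ and of $D$, so $G_0/U_s\to0$ at the origin and $D/U_s\to0$ at infinity. The derivatives of these ratios are $A_s/(pU_s^2)$ and $-B_s/(pU_s^2)$. Therefore the integrals (\ref{I}) converge, and along either of $\Gamma_s^\pm$,
\begin{equation}
G_0=A_sU_s\!\int_0^t\!\frac{dt'}{pU_s^2},\qquad D=B_sU_s\!\int_t^\infty\!\frac{dt'}{pU_s^2}.\label{red}
\end{equation}
The constants are the same for both indentations, because $U_s$ is holomorphic at $t_s$. Substituting Eq.~(\ref{red}) into the Wronskian gives
\begin{equation}
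\Delta_s=A_sB_sI_s^+,\qquad\Delta_{s-1}=A_sB_sI_s^- .
\end{equation}
The unknown connection coefficients $A_s$ and $B_s$ cancel in $\Delta_s/\Delta_{s-1}$. The product of these ratios telescopes, and Eq.~(\ref{ends}) yields Eq.~(\ref{main}), provided that no $A_s$, $B_s$, or $\Delta_s$ vanishes.

\subsection{Range of validity}

It remains to examine this proviso. The constants $\Delta_0$ and $\Delta_d$ are nonzero. Each of the other constants belongs to a curve with $0<\varphi<2\pi$. It is analytic in the half-plane $\operatorname{Im}(ke^{i\varphi/2})>0$, which contains the positive $k$-axis.

If such a constant vanishes, there is a solution $G\not\equiv0$ on $0<r<|t_s|$, on $|t_s|<r<\infty$, or on $0<r<\infty$, which is the distinguished solution at both ends. Along the curve, Eq.~(\ref{G}) takes the form
\begin{equation}
G_{rr}+\Bigl(\frac{p_0'}{p_0}+h\Bigr)G_r=\frac{\kappa E}{r}\,G,\qquad\kappa=-\frac{k^2e^{i\varphi}}4 .
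\end{equation}
Here $p_0=r^{1-j}\bigl|r-|t_s|\bigr|^{q_s}$, with the last factor omitted if the curve contains no zero. The function $h(r)$ is independent of $k$, bounded, and $O(1/r)$ at infinity. The factor $E=e^{i\eta\chi}(1+i\eta r\chi')^2$ has $\operatorname{Re}E\ge1/2$ for small $\eta$.

We multiply by $p_0G^*$ and integrate. The boundary terms vanish, and
\begin{equation}
\int p_0\Bigl(|G_r|^2+\frac{\kappa E}r|G|^2\Bigr)dr=\int p_0\,hG_rG^*dr .\label{en}
\end{equation}
Since $|hG_rG^*|\le|G_r|^2+|h|^2|G|^2/4$, this is impossible for real $\kappa>\frac12\sup r|h|^2$. Such $\kappa$ are attained in the half-plane of analyticity. Hence none of the constants vanishes identically, and their zeros on $k>0$ are discrete.

For the solitons (\ref{fam}), the zeros lie on the rays $\varphi_s=\pi(2s-1)/d$, and $\Delta_s$ can be evaluated on the ray $\varphi=2\pi s/d$. On all these rays $P$ is real. We can then choose $p_0=|p|$, which gives $h=0$ and $E=1$. Equation~(\ref{en}) now forces $\kappa\le0$, which is false for $k>0$ and $0<\varphi<2\pi$. Thus there are no exceptional momenta, and the proof is complete. The same identity, taken between $t_s$ and a supposed zero of $U_s$, shows that $U_s$ does not vanish on its ray.

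\section{General properties of the phase shifts}\label{IV}

The results of this section hold for all solitons (\ref{sol}). We use the standard variational formula \cite{Calogero}. If the potential $V$ in $-y''+Vy=k^2y$ changes by $dV$, and the regular solution $y$ has unit amplitude at infinity, then
\begin{equation}
d\delta=-k^{-1}\int_0^\infty y^2\,dV\,d\rho .\label{var}
\end{equation}

First, compare Eq.~(\ref{u}) in the channel $m+1$ with Eq.~(\ref{v}) in the channel $m$. They have the same free limit, and the second potential exceeds the first by $2a'/\rho>0$. Interpolating linearly between them, we obtain
\begin{equation}
\delta_{m+1}(k)>\delta_m(k)\quad\text{for all $m$ and $k>0$}.\label{order}
\end{equation}
Similar uses of factorization to order energy levels are described in Ref.~\cite{GM}.

Second, a change of $k$ is equivalent to a dilatation of the soliton. By Eq.~(\ref{mom}), $\rho(\nu^2)'=4\langle(l-a)^2(l-j)\rangle$. For $v$ of unit amplitude, Eq.~(\ref{var}) therefore gives
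\begin{equation}
\frac{d\delta_m}{dk}=\frac4{k^2}\int_0^\infty\bigl\langle(l-a)^2(l-j)\bigr\rangle\frac{v^2}{\rho^2}\,d\rho .\label{dk}
\end{equation}
Since $0\le l\le n$, \emph{the phase shift is strictly decreasing in $k$ for $j\ge n$ and strictly increasing for $j\le0$}. These are exactly the channels without a threshold bound state. For $n=1$, they are all the channels.

Third, the limiting values are
\begin{equation}
\delta_m(\infty)=0,\qquad\delta_m(0)=\frac\pi2\bigl(|j|-|j-n|\bigr).\label{lev}
\end{equation}
This is the generalized Levinson theorem of Refs.~\cite{SIM,SM}, and we include a short proof for our case. In the variable $\tau=k\rho$, the function $g$ obeys $(\tau g')'+(\tau-\nu^2/\tau)g=0$. Its Wronskian with the Bessel function $J_0$ shows that $g/J_0$ is positive and nondecreasing on $(0,1]$. The Riccati equation gives $\tau g'/g\le\max\nu$ there. If we normalize $g(1)=1$, then $g'(1)$ is bounded uniformly in $k$.

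The coefficient $\nu(\tau/k)$ tends boundedly to $\mu=|j-n|$ as $k\to0$, and to $\mu=|j|$ as $k\to\infty$. Every limit of $g$ is then a solution of Bessel's equation of order $\mu$ that is bounded at the origin, and so is proportional to $J_\mu$. There are no nodes on $(0,1]$. The phase accumulated on $[1,\infty)$ converges by dominated convergence, since the potential is $O(\tau^{-2})$ uniformly in $k$. Thus $\delta_m\to\pi(|j|-\mu)/2$, which proves Eq.~(\ref{lev}). Together with Eqs.~(\ref{order}) and (\ref{dk}), it gives
\begin{equation}
|\delta_m(k)|<\pi n/2\quad\text{for all $m$ and $k>0$}.\label{range}
\end{equation}

Finally, we consider large $|j|$. Let $V$ be the potential in Eq.~(\ref{v}), and let $N_i=\int_0^\infty v^2\rho^{-i}d\rho$. For $|j|$ above a bound that depends only on $P$,
\begin{equation}
j^2/2\le\rho^2V\le2j^2,\qquad-\rho^3V'\ge j^2/2 .
\end{equation}
The function $\mathcal E=v'^2+(k^2-V)v^2$ obeys $\mathcal E'=-V'v^2$ and increases from $0$ to $k^2$. This gives $N_3\le2k^2/j^2$, and also $v^2\le2$ for $\rho\ge2|j|/k$. Splitting the integral at this radius, we find $N_2\le5k/|j|$. Integration by parts then gives
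\begin{align}
\frac{j^2}2N_4&\le\int_0^\infty\frac{\mathcal E'}\rho\,d\rho=\int_0^\infty\frac{\mathcal E}{\rho^2}\,d\rho\nonumber\\
&=2\int_0^\infty(k^2-V)\frac{v^2}{\rho^2}\,d\rho+3N_4\le2k^2N_2 ,
\end{align}
so that $N_4\le20k^3/|j|^3$. The average in Eq.~(\ref{dk}) is bounded by a constant times $|j|\rho^{-2}$. Hence $d\delta_m/dk=O(k/j^2)$, and integration from $k=0$ yields
\begin{equation}
\Bigl|\delta_m(k)-\frac{\pi n}2\operatorname{sign}m\Bigr|\le\frac{C_Pk^2}{m^2}\label{tail}
\end{equation}
for large $|m|$ and all $k$, with $C_P$ depending only on $P$. The quasiclassical term of order $1/|m|$ in Ref.~\cite{Loginov} is therefore absent from the exact phase shifts.

The scattering amplitude is the Fourier series with coefficients $(S_m-1)/(i\sqrt{2\pi k})$. Replacing $S_m-1$ by $S_m-(-1)^n$ changes it only by a delta function at $\theta=0$. For $\theta\ne0$, it is thus
\begin{equation}
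\mathcal F(k,\theta)=\frac1{i\sqrt{2\pi k}}\sum_m\bigl[S_m-(-1)^n\bigr]e^{i(m-1/2)\theta}.
\end{equation}
By Eq.~(\ref{tail}), this series converges absolutely and uniformly. The differential cross-section $|\mathcal F|^2$ is bounded, and its integral over nonzero angles is finite:
\begin{equation}
\sigma_{\rm tot}=\frac4k\sum_m\sin^2\Bigl(\delta_m-\frac{\pi n}2\Bigr)<\infty .\label{sig}
\end{equation}
The $\theta^{-2}$ divergence found in Ref.~\cite{Loginov} is a feature of the Born approximation. This agrees with the general theory of magnetic scattering, in which that singularity requires a non-integer flux \cite{Yafaev}.

\section{Explicit results for symmetric solitons}\label{V}

For the solitons (\ref{fam}), put $t=t_sx$ and $z=k^2\lambda^2/4$. All the $U_s$ then come from a single function $U(x;\zeta)$, defined by
\begin{equation}
(\hat pU')'=\frac\zeta x\,\hat p\,U,\qquad\hat p=x^{1-j}(x^d-1)^q,\label{Ux}
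\end{equation}
together with $U(1)=1$ and holomorphy at $x=1$. Specifically, $U_s=U(x;\zeta_s)$ with $\zeta_s=ze^{i\pi(2s-1-d)/d}$. Up to a common factor,
\begin{equation}
I_s^\pm=\int_0^\infty\frac{x^{j-1}\,dx}{(x^d-1\pm i0)^q\,U(x;\zeta_s)^2}.\label{Ix}
\end{equation}

\subsection{$\mathbb Z_n$ symmetric solitons}

For $q=1$ and $d=n$, the pole in Eq.~(\ref{Ix}) is simple and has residue $1/n$. Equation~(\ref{main}) becomes
\begin{gather}
S_m(k)=\prod_{s=1}^n\frac{1+iT(\zeta_s)}{1-iT(\zeta_s)},\nonumber\\
T(\zeta)=\frac n\pi\,\mathrm P\!\!\int_0^\infty\frac{x^{m-1/2}\,dx}{(x^n-1)\,U(x;\zeta)^2}.\label{Zn}
\end{gather}
This solves the scattering problem for all the solitons of Ref.~\cite{Loginov}, at every momentum. Unitarity is manifest, since $T(\zeta^*)=T(\zeta)^*$ and the set of the $\zeta_s$ is closed under conjugation.

As a check, take $1\le j\le n-1$ and set $k=0$. Then $U=1$ and $T=-\cot(\pi j/n)$. This gives $\delta_m=\pi j-\pi n/2$ modulo $\pi$, in agreement with Eq.~(\ref{lev}).

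\subsection{Veronese solitons}

Let $H_C[q_0,\alpha,\gamma,\delta,0,y]$ be the solution of
\begin{equation}
H''+\Bigl(\frac\gamma y+\frac\delta{y-1}\Bigr)H'+\frac{\alpha y-q_0}{y(y-1)}H=0
\end{equation}
that is holomorphic at $y=0$ and equals $1$ there. For $d=1$ and $q=n$, we have $\zeta_1=z$ and
\begin{equation}
U=H_C[0,z,n,1-j,0,1-x].\label{UH}
\end{equation}
Every term in the iteration of Eq.~(\ref{volt}) is now nonnegative, so $U\ge1$ for $x>0$.

The residue of the integrand in Eq.~(\ref{Ix}) can be found algebraically. Put $\xi=x-1$ and consider the second solution $F=U\int dx/(\hat pU^2)$. Its derivative has the form
\begin{equation}
F'=\sum_{l=0}^{n-1}\frac{Q_l}{l!}\,\xi^{l-n}+O(\ln\xi),\qquad Q_0=1,
\end{equation}
and the required residue is $Q_{n-1}/(n-1)!$. Equation~(\ref{Ux}) reads $\xi(1+\xi)F''+[n+(n+1-j)\xi]F'=z\xi F$. Comparing the coefficients of $\xi^{l+1-n}$ for $0\le l\le n-2$ gives
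\begin{equation}
Q_{l+1}=(j-1-l)\,Q_l-\frac{lz}{n-l}\,Q_{l-1}.\label{Q}
\end{equation}
With the real finite part $R=(I^++I^-)/2$, we obtain
\begin{equation}
S_m=(-1)^n\,\frac{(n-1)!\,R-i\pi Q_{n-1}(z)}{(n-1)!\,R+i\pi Q_{n-1}(z)}.\label{Ver}
\end{equation}

A partial wave drops out of the cross-section (\ref{sig}) when $S_m=(-1)^n$. By Eq.~(\ref{Ver}), \emph{these transparent momenta are given exactly by the positive roots of the polynomial $Q_{n-1}(z)$}. Its degree is at most $\lfloor(n-1)/2\rfloor$.

For $j\ge n$ or $j\le0$, we have $Q_{n-1}(0)\ne0$, and $|\delta_m|$ falls strictly from $\pi n/2$ to $0$. It passes once through each value $\pi n/2-\pi r$ with $r=1,\dots,\lfloor(n-1)/2\rfloor$. Hence all the roots are positive and simple, and $|\delta_m|=\pi n/2-\pi r$ at the $r$th root. For example, $Q_2=(j-1)(j-2)-z/2$ for $n=3$. In these channels we therefore have exactly
\begin{equation}
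\delta_m=\frac\pi2\operatorname{sign}m\quad\text{at}\quad k^2\lambda^2=2(2m-1)(2m-3).
\end{equation}

For $n=2$, Eq.~(\ref{u}) is the radial equation for magnons on the unit Belavin--Polyakov lump \cite{Ivanov}. Equation~(\ref{Ver}), with $Q_1=m-1/2$, then gives the magnon $S$-matrix in all channels. The channel $m=1/2$ is transparent at every momentum, which reproduces the known reflectionless translational mode.

\subsection{The elementary soliton}

For $n=1$, Eqs.~(\ref{Zn}) and (\ref{UH}) give Eq.~(\ref{one}). By Eq.~(\ref{range}), $\delta_m$ is the principal branch of the arctangent. We now show that, as $z\to0$,
\begin{align}
\pi\tan\delta_{1/2}&=-\ln z-2\gamma_E+o(1),\nonumber\\
\cot\delta_{3/2}&\sim\pi z\ln(1/z),\label{thr}\\
\cot\delta_m&\sim\frac{\pi k^2\lambda^2\operatorname{sign}m}{(2m-1)(2m-3)},\quad m\ne\tfrac12,\tfrac32,\nonumber
\end{align}
where $\gamma_E$ is Euler's constant.

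Let $j\ge1$ and $X\ge2$, and write $K=\int_X^\infty dx/(\hat pU^2)$. The decaying solution is proportional to $U\int_x^\infty dx'/(\hat pU^2)$, so
\begin{equation}
K^{-1}=\bigl(U^2Y+\hat pUU'\bigr)\big|_{x=X},\label{K}
\end{equation}
where $Y=-\hat pD'/D$ at $x=X$. The number $Y$ is the minimum of $\int_X^\infty\hat p\,(G'^2+zG^2/x)\,dx$ subject to $G(X)=1$. On this interval, $\hat p$ lies between $(1-1/X)x^{2-j}$ and $x^{2-j}$. For the weight $x^{2-j}$, the minimizer is expressed through a modified Bessel function. Hence, uniformly in $z$,
\begin{equation}
Y=\bigl[1+O(X^{-1})\bigr]X^{3/2-j}\sqrt z\;\frac{\mathrm K_{j-2}(2\sqrt{zX})}{\mathrm K_{j-1}(2\sqrt{zX})}.
\end{equation}

At fixed $X$ and $z\to0$, we have $U\to1$ and $\hat pU'\sim z\int_1^Xx^{-j}(x-1)\,dx$. The part of the integral (\ref{one}) over $(0,X)$ stays bounded. For $j\ge3$, the Bessel expression is asymptotic to $zX^{2-j}/(j-2)$. For $j=2$, it is asymptotic to $z\ln(1/z)$. Letting $z\to0$ and then $X\to\infty$ in Eq.~(\ref{K}), we obtain $K^{-1}\sim z/[(j-1)(j-2)]$ and $K^{-1}\sim z\ln(1/z)$, respectively.

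For $j=1$, take $X=\ln^2z$. Then $U=1+O(zX)$ on $[0,X]$, and $K=-\ln(zX)-2\gamma_E+o(1)$. The interval $(0,X)$ contributes $\ln X+o(1)$.

For $j\le0$, only the part of the integral over $(0,1/2)$ is unbounded as $z\to0$. The analogue of Eq.~(\ref{K}), with $G_0$ in place of $D$, shows that its reciprocal is asymptotic to
\begin{equation}
-z\int_0^1x^{-j}(1-x)\,dx=-\frac z{(j-1)(j-2)}.
\end{equation}
This proves Eq.~(\ref{thr}).

The first line of Eq.~(\ref{thr}) refines the logarithmic law of Ref.~\cite{Loginov}. The other two replace the power laws reported there, whose exponents grow with $|m|$. The $\rho^{-4}$ tail of the magnetic field in fact produces a correction of order $k^2$ in all the higher channels. Equations~(\ref{tail}), (\ref{sig}), and (\ref{thr}) also give
\begin{equation}
\sigma_{\rm tot}\sim\frac{\pi^2}{k\ln^2(k\lambda)},\qquad k\lambda\to0 .
\end{equation}

\section{Conclusion}\label{VI}

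We have expressed the fermionic $S$-matrix of the axially symmetric $\mathbb{CP}^{N-1}$ solitons as a finite product, with one factor for each distinct zero of $|\mathbf w|^2$. Each factor needs only the solution that is holomorphic at that zero, because the connection coefficients at the origin and at infinity cancel. For the $\mathbb Z_n$ symmetric and Veronese solitons, the formula holds at every momentum. For the elementary soliton, it is the single quadrature (\ref{one}).

We have also proved that the phase shifts are ordered in $m$, that they are monotone in $k$ in the channels without threshold bound states, and that the cross-section for nonzero angles is finite. The threshold laws of the elementary soliton and the transparent momenta of the Veronese solitons follow from the exact formula.

The solution is in quadratures of special functions, and we do not claim an elementary closed form. It is obtained in the background field approximation and relies on axial symmetry. Scattering on general multisoliton configurations remains open.

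\begin{thebibliography}{99}
\bibitem{Manton} N. Manton and P. Sutcliffe, \emph{Topological Solitons} (Cambridge University Press, 2004).
\bibitem{BP} A. A. Belavin and A. M. Polyakov, JETP Lett. \textbf{22}, 245 (1975).
\bibitem{dadda} A. D'Adda, M. L\"uscher, and P. Di Vecchia, Nucl. Phys. B \textbf{146}, 63 (1978).
\bibitem{witten} E. Witten, Nucl. Phys. B \textbf{149}, 285 (1979).
\bibitem{abdalla} E. Abdalla, M. Abdalla, and M. Gomes, Phys. Rev. D \textbf{25}, 452 (1982).
\bibitem{Loginov} A. Yu. Loginov, Fermion scattering on topological solitons in the $\mathbb{CP}^{N-1}$ model, arXiv:2301.12425.
\bibitem{birkandan} T. Birkandan and M. Horta\c{c}su, Rep. Math. Phys. \textbf{79}, 81 (2017).
\bibitem{Loginov2} A. Yu. Loginov, Fermion-soliton scattering in a modified $\mathbb{CP}^1$ model, arXiv:2402.02422.
\bibitem{Ivanov} B. A. Ivanov, V. M. Murav'ev, and D. D. Sheka, JETP \textbf{89}, 583 (1999); see also arXiv:cond-mat/9905348.
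\bibitem{Bonelli} G. Bonelli, C. Iossa, D. Panea Lichtig, and A. Tanzini, Irregular Liouville correlators and connection formulae for Heun functions, arXiv:2201.04491.
\bibitem{Lisovyy} O. Lisovyy and A. Naidiuk, Perturbative connection formulas for Heun equations, arXiv:2208.01604.
\bibitem{Batic} D. Batic, D. Dutykh, and A. G. M. Schmidt, A confluent Heun connection formula for isolating scalar quasinormal frequencies in Schwarzschild spacetime, arXiv:2612.10931.
\bibitem{Dorey} P. Dorey, C. Dunning, and R. Tateo, J. Phys. A \textbf{40}, R205 (2007).
\bibitem{GMN} D. Gaiotto, G. W. Moore, and A. Neitzke, Adv. Math. \textbf{234}, 239 (2013).
\bibitem{Bolton} J. Bolton, G. R. Jensen, M. Rigoli, and L. M. Woodward, Math. Ann. \textbf{279}, 599 (1988).
\bibitem{AC} Y. Aharonov and A. Casher, Phys. Rev. A \textbf{19}, 2461 (1979).
\bibitem{Olver} F. W. J. Olver, \emph{Asymptotics and Special Functions} (Academic Press, 1974), Chap. 7.
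\bibitem{Calogero} F. Calogero, \emph{Variable Phase Approach to Potential Scattering} (Academic Press, 1967).
\bibitem{GM} H. Grosse and A. Martin, \emph{Particle Physics and the Schr\"odinger Equation} (Cambridge University Press, 1997).
\bibitem{SIM} D. D. Sheka, B. A. Ivanov, and F. G. Mertens, Asymptotic phase shifts and Levinson theorem for 2D potentials with inverse square singularities, arXiv:quant-ph/0211062.
\bibitem{SM} D. D. Sheka and F. G. Mertens, Levinson theorem for Aharonov--Bohm scattering in two dimensions, arXiv:quant-ph/0603123.
\bibitem{Yafaev} D. R. Yafaev, Scattering by magnetic fields, arXiv:math/0501544.
\end{thebibliography}

\end{document}
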